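# The third degeneracy locus of a Poisson Fano manifold

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex Fano manifold of dimension $n$, with a holomorphic Poisson structure $\sigma$. For an even integer $r$ with $0\le r<n$, let $D_r$ be the locus where $\sigma$ has rank $\le r$. For an arbitrary skew-symmetric tensor the expected codimension of this locus is $\binom{n-r}{2}$. Bondal conjectured in 1993 that the Jacobi identity makes it much larger: *$D_r$ should always have a component of dimension $\ge r+1$* [Bn].

The conjecture is known for the two largest loci in each dimension. For $n$ even these are $D_{n-2}$ and $D_{n-4}$, treated by Gualtieri and Pym [G-P]. For $n$ odd they are $D_{n-3}$, treated by Polishchuk [Po], and $D_{n-5}$, treated recently by Druel, Pereira, Pym and Touzet [DPPT]. This covers $n\le 5$. Polishchuk's argument also applies to the largest $D_r$ different from $X$ [B]; see [A] for further evidence. We consider the next locus, $D_{n-6}$, where the conjecture predicts codimension at most $5$ instead of $15$.

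**Theorem.−** *Let $X$ be a Fano manifold of even dimension $n\ge 6$ and Picard number $1$. For every Poisson structure on $X$, the locus $D_{n-6}$ has a component of dimension $\ge n-5$.*

Nothing is assumed about the generic rank of $\sigma$, its singularities or its leaves. The bound is attained on $\mathbf P^n$ by a general structure $\sum c_{ij}\,x_i\partial_i\wedge x_j\partial_j$. The theorem settles one case of the conjecture in every even dimension; we do not prove the full conjecture.

The new difficulty is the following. If the bound fails, $\sigma$ degenerates along subvarieties $Z$ of codimension $2$, on which the Hamiltonian and modular vector fields span only a foliation of codimension $1$. Hodge theory gives a contradiction provided the normal bundle of this foliation is numerically trivial (§1), and the whole problem is to prove that it is. After describing $\sigma$ near $Z$ (§2), we do this in §3 when $\sigma$ is generically symplectic, using the Lefschetz hyperplane theorem. The main case is that of generic corank $2$ (§4). There we show that the second Chern class of the conormal sheaf of the symplectic foliation has square zero, hence vanishes by the Hodge–Riemann relations.

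## 1. Minimal invariant subvarieties

In this section $X$ is any Fano manifold. We put $h=c_1(X)$.

(1.1) We write $H_f=\{f,\cdot\}$. The values at $p$ of these vector fields span a subspace $F_p\subset T_pX$, with the symplectic form $\varpi(H_f,H_g)=\{f,g\}$. To a local holomorphic volume form $\mu$ is associated the *modular vector field* $v_\mu:f\mapsto \operatorname{div}_\mu H_f$. It preserves $\sigma$ and $\mu$ [W2], and
$$v_{g\mu}=v_\mu-H_{\log g}\,.$$
Thus the subspace $G_p=F_p+\mathbf C\,v_\mu(p)$ does not depend on $\mu$.

(1.2) We will use Bott's vanishing theorem [Bt] in the following form. *Let $Z$ be a complex manifold, $H\subset T_Z$ a subbundle of corank $c$, and $L$ a line bundle with a holomorphic partial connection along $H$. Then $c_1(L)^{c+1}$ vanishes on every projective submanifold of $Z$.* Indeed the Atiyah class of $L$ comes from $H^1(Z,H^\perp)$, and $\Lambda^{c+1}H^\perp=0$. If $H$ is involutive this applies to $L=\det(T_Z/H)$.

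(1.3) Assume that the conjecture fails for $D_r$, that is $\dim D_r\le r$, and put $X^\circ=X\smallsetminus D_r$. We call a closed subvariety of $X^\circ$ *invariant* if it is stable under the flow of every local holomorphic vector field preserving $\sigma$. The components and the singular locus of an invariant subvariety are invariant, and so is any closed subvariety of it defined by a local analytic property of $\sigma$.

Every nonempty invariant subvariety contains a *minimal* one $Z$. Such a $Z$ is smooth and irreducible, and the spaces $F_p$, $G_p$ form subbundles $F\subset G\subset T_Z$. These are involutive, since $[v_\mu,H_f]=H_{v_\mu(f)}$. Let $s\ge r+2$ be the rank of $F$ and $c$ its corank in $T_Z$. Fix a projective embedding of $X$, and let $W$ be the intersection of $Z$ with $s-1$ general hyperplanes. These hyperplanes have no common point on $D_r$, so $W$ is smooth and *projective*, of dimension $c+1$.

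**Proposition 1.4.−** *Let $Z$ be a minimal invariant subvariety.*

a) *We have $G\ne F$.*

b) *The line bundle $N=\det(T_Z/G)$ satisfies $c_1(N_{|W})\neq0$ in $H^2(W,\mathbf R)$. In particular $G\ne T_Z$.*

Part a) is the argument of [Po] and [G-P]. Part b) is a variant of the argument with closed positive currents in [DPPT].

*Proof*: a) If $G=F$, the section $\lambda_\mu=\varpi(v_\mu,\cdot)$ of $F^*$ satisfies $\lambda_{g\mu}=\lambda_\mu+d\log g$. This defines a partial connection on $K_{X|Z}$ along $F$. By (1.2) $h^{c+1}$ vanishes on $W$, which is absurd.

b) Put $q=c-1$, so that $\dim W=q+2$. Let $\beta\in H^0(Z,\Omega^q_Z\otimes N)$ be the determinant of the projection $T_Z\to T_Z/G$. For any section $\gamma$ of $\Lambda^jG^*$, the product $\beta\wedge\gamma$ is a well-defined $N$-valued form on $Z$.

Let $\alpha\in H^0(Z,G^*)$ be the form which is zero on $F$ and equal to $1$ on $v_\mu$. Let $\varpi_\mu$ be the local section of $\Lambda^2G^*$ which extends $\varpi$ and has $v_\mu$ in its kernel. From (1.1) we get
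$$\varpi_{g\mu}=\varpi_\mu-\alpha\wedge d\log g\,.$$
Choose a metric on $K_X$ such that $\Theta=i\partial\bar\partial\log\|\mu\|^2$ is a Kähler form. Then
$$\beta\wedge\bigl(\varpi_\mu+\alpha\wedge\partial\log\|\mu\|^2\bigr)$$
does not depend on $\mu$, and its $\bar\partial$ is $\pm i\,\beta\wedge\alpha\wedge\Theta$. Therefore $(\beta\wedge\alpha)_{|W}$ lies in the kernel of
$$\wedge\,\Theta:\ H^0(W,\Omega^{q+1}_W\otimes N)\longrightarrow H^1(W,\Omega^{q+2}_W\otimes N)\,.$$
This form is not zero, because $\beta\wedge\alpha$ defines $F$, and $W$ is transverse to $F$ at a general point. If $c_1(N_{|W})=0$, the bundle $N_{|W}$ is unitary flat, and the map above is bijective by the hard Lefschetz theorem with unitary coefficients. This is a contradiction. ∎

## 2. The locus of corank four

(2.1) From now on $n=2m\ge6$, $X$ has Picard number $1$, and we assume $\dim D_{n-6}\le n-6$. We apply §1 with $r=n-6$, and put $\Delta=D_{n-4}\cap X^\circ$. Let $V$ be the intersection of $X$ with $n-5$ general hyperplanes. It is a smooth projective fivefold contained in $X^\circ$, and $b_2(V)=1$ by the Lefschetz theorem.

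**Proposition 2.2.−** a) *The locus $\Delta$ is nonempty, its components have codimension $1$ or $2$, and $G_p\ne F_p$ for all $p\in\Delta$.*

b) *A component $Z$ of $\Delta$ of codimension $2$ is a minimal invariant subvariety. The quotient $N=T_Z/G$ is a line bundle, and on the threefold $W=Z\cap V$ we have*
$$c_1(N)=h-c_1(N_{Z/X})\,,\qquad c_1(N)^2=0\,,\qquad c_1(N)\neq0\,.$$

*Proof*: Where the rank of $\sigma$ is locally constant there are coordinates in which $\sigma$ has constant coefficients, so $G_p=F_p$. By Proposition 1.4 a minimal invariant subvariety $Z$ therefore satisfies $s+2\le\dim Z\le n-1$. Since $s$ is even and $\ge n-4$, we get $Z\subset\Delta$ and $\operatorname{codim}Z\le2$.

The set of $p\in\Delta$ with $G_p=F_p$ is closed and invariant. It contains no minimal subvariety, so it is empty; in particular $\Delta\ne X^\circ$. Each component of $\Delta$ contains a minimal subvariety, so it has codimension $\le2$, and is itself minimal in case of equality. In that case $\det G$ is trivial, since $F$ is symplectic and $G/F\cong\mathcal O_Z$; hence $N\cong K_Z^{-1}$. The last two assertions are (1.2) and Proposition 1.4. ∎

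To prove the theorem we will find a component $Z$ with $c_1(N)=0$ on $W$.

(2.3) *Local model.* The following description is familiar in the log symplectic case; compare [Py]. Let $p\in\Delta$. By Weinstein's splitting theorem [W1], the germ $(X,p)$ is the product of a symplectic germ $M$ and a $4$-dimensional germ whose Poisson structure vanishes at the origin. The modular vector field of the second factor is nonzero by Proposition 2.2, so we can write it $\partial_z$. Since it preserves the Poisson structure and the volume form, we obtain
$$(X,p)\cong M\times(\mathbf C,0)\times T\,,\qquad \sigma=\sigma_M+\partial_z\wedge E+\tau\,.$$
Here $T$ is a $3$-dimensional germ with a volume form $\nu$, and $E$, $\tau$ are a vector field and a bivector on $T$, vanishing at the origin. We have $E=H_z$.

The fact that $\partial_z$ is the modular vector field means that
$$\operatorname{div}_\nu E=1\,,\qquad d(\iota_\tau\nu)=0\,.$$
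As $E$ preserves $\tau$, we have $L_E(\iota_\tau\nu)=\iota_\tau\nu$. Putting $f=\iota_E\iota_\tau\nu$, Cartan's formula gives
$$\iota_\tau\nu=df\,,\qquad E(f)=f\,.$$
The function $f$ is a local equation for the section $\sigma^m$ of $K_X^{-1}$. Near $p$ we have $\Delta=M\times\mathbf C\times\Gamma$, where $\Gamma\subset T$ is the locus $E=df=0$. Along $\Delta$, the bundle $G$ is the tangent bundle of $M\times\mathbf C$.

**Proposition 2.4.−** *All components of $\Delta$ have codimension $2$.*

*Proof*: Assume that the union $B$ of the divisorial components is nonempty. At a point of $B$, let $g$ be an equation of a divisorial branch of $\Gamma$, and write $E=gE'$. Since $\operatorname{div}E=1$ we have $E'(g)=1$ on $\{g=0\}$. Thus $E'$ does not vanish, and $\Delta$ coincides with the smooth divisor $\{g=0\}$. If $f\ne0$, it vanishes along this divisor to some order $j\ge2$, while $E(f)=f$ gives $j=1$. Hence $f=0$ and $\tau=0$.

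So $B$ does not meet the components of codimension $2$. Since $B\cap V$ is ample in $V$, there are no such components. The symplectic foliation then extends to a regular foliation of codimension $2$ on $X^\circ$, spanned near $B$ by $T_M$, $\partial_z$ and $E'$. The determinant of its normal bundle is $K_X^{-1}(-B)$. By (1.2) the cube of its Chern class vanishes on $V$; as $\operatorname{Pic}X\cong\mathbf Z$, the closure $\overline B$ is an anticanonical divisor. Dividing $\sigma^{m-1}$ by an equation of $\overline B$, we get a nonzero section of $\Lambda^{n-2}T_X\otimes K_X\cong\Omega^2_X$. This is impossible on a Fano manifold. ∎

## 3. The generically symplectic case

(3.1) In this section $\sigma^m\ne0$. Let $D$ be its zero divisor, with the *reduced* structure, and let $Z$ be a component of $\Delta$.

**Lemma 3.2.−** *Either $D$ is smooth at every point of $Z$, or it has at every point of $Z$ two smooth branches meeting transversally along $Z$.*

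*Proof*: Let $d\ge2$ be the order of $\sigma^m$ along $Z$. Its initial form is a section of $\operatorname{Sym}^dN^*_{Z/X}\otimes K_X^{-1}$. By minimality of $Z$ this section vanishes nowhere, and has constant rank if $d=2$.

We work in the completed local ring of $T$. The semi-simple part $E_s$ of the derivation $E$ preserves the ideal of the curve $\Gamma$, and $E_s(f)=f$. We can choose formal coordinates $x,y,u$ such that this ideal is $(x,y)$ and
$$E_s=\lambda_1x\,\partial_x+\lambda_2y\,\partial_y\,,\qquad\lambda_1+\lambda_2=1\,.$$
The monomials $x^ay^bu^e$ occurring in $f$ satisfy $(a-1)\lambda_1+(b-1)\lambda_2=0$. So their exponents $(a,b)$ lie on a real line through $(1,1)$.

If this line is vertical or has slope $\ge0$, the monomials $x^ay^b$ which occur are totally ordered by divisibility. Since the initial form vanishes nowhere, $f$ is a unit times the smallest one.

If the slope is $-1$, then $f$ is a quadratic form in $x,y$ with coefficients in $\mathbf C[[u]]$, of constant rank $1$ or $2$.

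For any other negative slope we have, after possibly exchanging $x$ and $y$,
$$f=A(u)\,x^a+B(u)\,xy\qquad(a\ge3)\,.$$
Then either $B$ is a unit, or $B=0$ and $A$ is a unit.

In all cases $f$ is a unit times a monomial in two suitable generators of $(x,y)$. Which alternative of the lemma holds does not depend on the point, again by minimality. ∎

(3.3) Suppose first that $D$ has two branches along $Z$. The initial form of its equation is a non-degenerate quadratic form on $N_{Z/X}$ with values in $\mathcal O_Z(D)$. Thus $(\det N_{Z/X})^2\cong\mathcal O_Z(2D)$, and $c_1(N_{Z/X})$ is a rational multiple of $h$ on $W$.

Suppose now that $D$ is smooth along $Z$. Then $W$ is a Cartier divisor in $D'=D\cap V$, and $\det N_{Z/X}$ restricts on $W$ to $\mathcal O_{D'}(W)\otimes\mathcal O_X(D)$. As $D'$ is an ample divisor in the smooth fivefold $V$, the Lefschetz theorem gives $H^2(D',\mathbf Q)=\mathbf Qh$, whatever the singularities of $D'$. Again $c_1(N_{Z/X})$ is a multiple of $h$ on $W$.

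In both cases $c_1(N)$ is a multiple of $h$ on $W$, with square zero; so it is zero. This contradicts Proposition 2.2.

## 4. The case of corank two

(4.1) We now assume $\sigma^m=0$. In the local model we have $f=0$, hence $\sigma=\sigma_M+\partial_z\wedge E$, and $E$ vanishes exactly on the smooth curve $\Gamma$.

Let $\mathcal F\subset T_{X^\circ}$ be the saturation of the subsheaf spanned by the Hamiltonian vector fields. It is locally free: near $\Delta$ a basis is given by $E$ and the coordinate vector fields of $M\times\mathbf C$. Let $\mathcal E\subset\Omega^1_{X^\circ}$ be its annihilator. For $\xi$ in $\mathcal F$, the Lie derivative $L_\xi=\iota_\xi d$ preserves $\mathcal E$ and is $\mathcal O$-linear in $\xi$. Let $I$ be the ideal of the zero scheme of $\sigma^{m-1}$; it is generated by the coefficients of $E$.

**Lemma 4.2.−** *Near a point of $\Delta$:*

a) *There are coordinates $x,y,u$ on $T$ and an integer $k\ge1$ such that $I$ is generated by $f_1=x$ and $f_2=y^k$. We have $E=f_1\xi_1+f_2\xi_2$, where $\xi_1,\xi_2$ are linearly independent vector fields on $T$.*

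b) *The sheaf $\mathcal E$ has a basis $(\omega_0,\omega_1)$ of forms on $T$, such that $\omega_0$ does not vanish as a $1$-form, and*
$$L_E\,\omega_0\equiv0\,,\qquad L_E\,\omega_1\equiv\omega_1\qquad(\mathrm{mod}\ I\mathcal E)\,.$$

*Proof*: a) Since $\operatorname{div}E=1$, some coefficient $x$ of $E$ has nonzero differential. Choose $y$ so that $\Gamma$ is defined by $x=y=0$. On the surface $x=0$ the ideal $I$ becomes $y^kJ$, where $J$ has finite colength. If $J\neq(1)$, the ideal $I$ needs three generators at the origin, and only two at the nearby points of $\Gamma$. But the locus where $I$ needs three generators is closed and invariant, so this contradicts the minimality of the components of $\Delta$. Thus $I=(f_1,f_2)$, and we can write $E=f_1\xi_1+f_2\xi_2$. Since the coefficients of $E$ generate $I$, the vectors $\xi_1(0)$ and $\xi_2(0)$ are independent.

b) Complete $\xi_1,\xi_2$ to a frame on $T$, with dual frame $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Then $\varepsilon_3$ and $\omega_1=f_2\varepsilon_1-f_1\varepsilon_2$ form a basis of $\mathcal E$, and
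$$L_E\,\mathcal E\ \subset\ \mathcal E\cap I\,\Omega^1\ =\ I\,\varepsilon_3+\mathcal O\,\omega_1\,.$$
The form $\varepsilon_3\wedge\omega_1$ is a unit times $\iota_E\nu$, which satisfies $L_E(\iota_E\nu)=\iota_E\nu$. So the linear endomorphism of $\mathcal E/I\mathcal E$ induced by $L_E$ has trace $1$. It follows that $L_E\omega_1\equiv\omega_1$, and $L_E\varepsilon_3\equiv b\,\omega_1$ for some function $b$ on $T$. Take $\omega_0=\varepsilon_3-b\,\omega_1$. ∎

In particular $\mathcal E$ is a rank $2$ vector bundle on $X^\circ$. Outside $\Delta$ the bundle $\mathcal F$ is symplectic, so $\det\mathcal E\cong K_X$. The following vanishing is the heart of the proof.

**Proposition 4.3.−** *We have $\int_Vc_2(\mathcal E)^2\,h=0$.*

*Proof*: We localize this number along $\Delta$ in the manner of Baum and Bott [B-B], and then estimate it. We work in a relatively compact neighbourhood of $V$ in $X^\circ$, with $C^\infty$ connections on $\mathcal E$ whose $(0,1)$-part is $\bar\partial$. If $A$ is the matrix of such a connection $\nabla$ in a holomorphic frame, $\det(\bar\partial A)$ represents a constant nonzero multiple of $c_2(\mathcal E)$ in Dolbeault cohomology. For $\xi$ in $\mathcal F$ we put
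$$m_\nabla(\xi)=\nabla_\xi-L_\xi\ \in\ \operatorname{End}\mathcal E\,.$$
On an open subset of $X^\circ\smallsetminus\Delta$ where $m_\nabla=0$, we have $\det(\bar\partial A)^2=0$. Indeed, in the frame given by the differentials of two local first integrals, the entries of $A$ are combinations of these two differentials.

*Choice of the connections.* Near $\Delta$ choose a $C^\infty$ splitting $\mathcal F=\mathcal F'\oplus\mathbf C\,e$ such that $\mathcal F'$ embeds as a subbundle of $T_X$. Along $\Delta$ its image is $G$. Let $\psi$ be the linear form on $\mathcal F$ with kernel $\mathcal F'$ and $\psi(e)=1$; in each local model $\psi(E)$ is invertible. Choose near $\Delta$ a connection $\nabla$ with $m_\nabla=0$ on $\mathcal F'$. Then $m_\nabla=\psi\otimes\Phi$, where locally $\Phi=m_\nabla(E)/\psi(E)$. By Lemma 4.2, *in the frame $(\omega_0,\omega_1)$ all entries of $\Phi$ belong to $I\cdot C^\infty$, except $\Phi_{11}$.*

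Choose a hermitian metric on $T_X/\mathcal F'$. Let $Y$ be the image of $e$ in this bundle, and $\rho=|Y|$. Locally $Y=(f_1\xi_1+f_2\xi_2)/\psi(E)$, so $\rho$ is comparable to $|f_1|+|f_2|$. The $(1,0)$-form $\theta=\langle\,\cdot\,,Y\rangle/\rho^2$, defined outside $\Delta$, restricts to $\psi$ on $\mathcal F$. So the connection $\nabla-\theta\Phi$ has $m=0$. Using a partition of unity we get a connection $\nabla^0$ outside $\Delta$, with $m=0$, equal to $\nabla-\theta\Phi$ near $\Delta$.

Let $\chi$ be a $C^\infty$ function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put $\chi_t=\chi(\rho^2/t^2)$. For small $t>0$ define
$$\nabla^t=\nabla-\chi_t\,\theta\,\Phi\ \text{ on }\{\rho\le t\}\,,\qquad\nabla^t=\nabla^0\ \text{ elsewhere.}$$
This is a $C^\infty$ connection. Let $A^t$ be its matrix. The integral $\int_V\det(\bar\partial A^t)^2\wedge\Theta$ is a fixed nonzero multiple of the number we want, and the integrand is supported in $\{\rho\le t\}$. It suffices to show that its $L^1$ norm on $V$ tends to $0$ with $t$ in each local model.

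*The estimate.* Say that a family of functions $g_t$ on $\{\rho\le t\}$ has *order* $j$ if $t^{-j}g_t$ is uniformly bounded, and $t^{-j}\bar\partial g_t$ is a combination, with uniformly bounded coefficients, of $d\bar f_1/t$, $d\bar f_2/t$ and the differentials of the antiholomorphic coordinates. Orders add under multiplication. A fixed $C^\infty$ function has order $0$, while $f_i$ and $\bar f_i$ have order $1$. Hence $\rho^2$ has order $2$, $\chi_t$ has order $0$, and $\chi_t/\rho^2$ has order $-2$. The coefficients of $\chi_t\theta$ therefore have order $-1$.

Let $(p_a)$ be coordinates on $M\times\mathbf C$, and $w_1,w_2,w_3$ coordinates on $T$. The frame $(\omega_0,\omega_1)$ is annihilated by the Lie derivatives along the $\partial_{p_a}$, so in this frame
$$A^t=\sum_a(1-\chi_t)\,\psi(\partial_{p_a})\,\Phi\;dp_a+\sum_{j=1}^3\bigl(A(\partial_{w_j})-\chi_t\,\theta(\partial_{w_j})\,\Phi\bigr)\,dw_j\,,$$
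where $A$ is the matrix of $\nabla$. The coefficients of $A^t$ thus have the following orders:

| | coefficient of $dp_a$ | coefficient of $dw_j$ |
|---|---|---|
| entry $(1,1)$ | $0$ | $-1$ |
| other entries | $1$ | $0$ |

Each term of $\det(\bar\partial A^t)^2$ is a product of four factors of the form $\bar\partial g\wedge dp_a$ or $\bar\partial g\wedge dw_j$, with $g$ one of these coefficients. At most two factors come from the entry $(1,1)$. In a nonzero term at most three contain some $dw_j$. The sum of the four orders is therefore at least $4-2-3=-1$. Since $|df_1\wedge df_2|=O(t^{1-1/k})$ on $\{\rho\le t\}$, we get
$$|\det(\bar\partial A^t)^2|\ \le\ C\,t^{-1}\bigl(1+t^{-1}+t^{-2}\,|df_1\wedge df_2|\bigr)\ =\ O(t^{-2-1/k})\,.$$
As $V$ is transverse to $\Delta$, the functions $x,y$ are part of a coordinate system on $V$. The volume of $V\cap\{\rho\le t\}$ in our chart is thus $O(t^{2+2/k})$, and the $L^1$ norm is $O(t^{1/k})$. ∎

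(4.4) Since $b_2(V)=1$, we can write $c_2(\mathcal E)_{|V}=a\,h^2+\gamma$, with $a\in\mathbf R$ and $\gamma$ a real primitive class of type $(2,2)$. Proposition 4.3 reads
$$a^2\int_Vh^5+\int_V\gamma^2h=0\,.$$
By the Hodge–Riemann relations the second integral is positive unless $\gamma=0$. Hence $c_2(\mathcal E)=0$ in $H^4(V,\mathbf R)$.

(4.5) Let $Z$ be a component of $\Delta$, with ideal $I_Z$, and $W=Z\cap V$. We first compare the vector fields $E$, $E'$ of two local models. The coefficients of $E'$ lie in $I$, so $E'\equiv gE$ modulo $I\mathcal F$ for some function $g$. Both fields act on $\mathcal E_{|Z}$ with trace $1$, so $g=1$ on $Z$.

The kernel of $L_E$ is therefore a well-defined line subbundle $\mathcal E_0\subset\mathcal E_{|Z}$, spanned locally by $\omega_0$. The section $\omega_0$ of $\mathcal E_{|Z}$ is annihilated by the Lie derivatives along our basis of $\mathcal F$. So $\mathcal E_0$ carries a partial connection along $\mathcal F_{|Z}/\langle E\rangle=G$. By (1.2) the class $\eta=c_1(\mathcal E_0)$ has square zero on $W$. Now (4.4) gives
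$$0=c_2(\mathcal E)_{|W}=\eta\,(-h-\eta)=-\eta\,h\,.$$
By the hard Lefschetz theorem on the threefold $W$, we get $\eta=0$ in $H^2(W,\mathbf R)$. It remains to compare $\mathcal E_0$ with $N$.

**Lemma 4.6.−** *The line bundle $N^*$ is isomorphic to $\mathcal E_0$ or to $\mathcal E_0^{k}$, where $k$ is the integer of Lemma 4.2.*

*Proof*: Let $G^\perp\subset\Omega^1_{X|Z}$ be the annihilator of $G$. We have two exact sequences
$$0\to I_Z/I_Z^2\to G^\perp\to N^*\to0\,,\qquad 0\to\mathcal E_0\to G^\perp\xrightarrow{\ \iota_E\ }I/I\,I_Z\to0\,.$$
The map $\iota_E$ is well defined by (4.5), and the second sequence is exact by Lemma 4.2. If $k=1$ we have $I=I_Z$, and taking determinants gives $N^*\cong\mathcal E_0$.

Let $k\ge2$. Let $P\subset I_Z/I_Z^2$ be the image of $I$, a line subbundle spanned by $x$, and let $Q$ be the quotient, spanned by $y$. The bundle $I/I\,I_Z$ is an extension of $P$ by $Q^k$. Taking determinants gives
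$$N^*\cong\mathcal E_0\otimes Q^{k-1}\,.$$
By minimality of $Z$, the composite map $\mathcal E_0\to G^\perp\to N^*$ is an isomorphism or is zero. In the first case we are done. In the second case $\mathcal E_0$ is a line subbundle of $I_Z/I_Z^2$, contained in the kernel of the endomorphism $g\mapsto E(g)$. This endomorphism has trace $1$ and image in $P$, so it is a projection onto $P$. Hence $\mathcal E_0\cong Q$, and $N^*\cong\mathcal E_0^k$. ∎

Thus $c_1(N)=0$ on $W$, which contradicts Proposition 2.2. Together with §3, this proves the theorem.

## 5. Remarks

(5.1) Combined with [G-P], the theorem gives Bondal's bound for the three largest degeneracy loci on every Fano manifold of even dimension and Picard number $1$. For $n=6$ this is the whole conjecture, and for $n=8$ it covers every locus but $D_0$.

(5.2) The hypothesis on the Picard number is used in Proposition 2.4, in (3.3) and in (4.4). The last use is the most serious: in higher Picard number the quadratic form on real $(2,2)$-classes is indefinite, and Proposition 4.3 no longer forces $c_2(\mathcal E)$ to vanish.

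(5.3) Proposition 1.4 holds for every Fano manifold and every $r$. For the remaining cases of the conjecture it would thus be enough to find, assuming $\dim D_r\le r$, one minimal invariant subvariety of $X\smallsetminus D_r$ whose canonical class vanishes on $W$.
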